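\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm\bf\Roman{enumi}.}}

\newcommand{\Ii}{{\bf I}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Ci}{{\bf C}}
\newcommand{\Ti}{{\bf T}}
\newcommand{\Zi}{{\bf Z}}
\newcommand{\Qi}{{\bf Q}}
\newcommand{\Pp}{{\bf P}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cg}{{\cal G}}
\newcommand{\cs}{{\cal S}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Trace norm asymptotics of periodic elliptic operators\\
under arbitrary integer dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

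\begin{abstract}
Let $H$ be a complex second-order strongly elliptic operator on $\Ri^d$ with
bounded measurable $\Zi^d$-periodic coefficients. Replace each coefficient
$c(x)$ by $c(Mx)$, with $M$ a nonsingular integer matrix, and let $S^{M,z}$ be
the resulting semigroup with $z$-periodic boundary conditions. Without any
hypothesis on the heat kernel we estimate the distance from $S^{M,z}_t$ to its
homogenization in all Schatten norms, with optimal dependence on $M$ and on
$t\leq1$. We prove that $S^{M_n,z}_t$ converges in trace norm for every $H$ if
and only if $M_n^\top k$ converges in real projective space for every
$k\in\Zi^d$, and we identify the limit. For the powers of one matrix this is
an arithmetic condition on the eigenvalues, for which expansiveness is neither
necessary nor sufficient. This settles a question of Bratteli, J{\o}rgensen
and Robinson. We also find the optimal rate for smooth coefficients, and show
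that for continuous coefficients there is a rate only if the matrix is scalar.
\end{abstract}

\section{Introduction}

We study the semigroups generated by periodic elliptic operators whose
coefficients are composed with an integer matrix. Let $H$ be a complex,
strongly elliptic, second-order operator in divergence form, with lower order
terms and with bounded measurable $\Zi^d$-periodic coefficients. If $M$ is a
nonsingular integer matrix, the substitution $c(x)\to c(Mx)$ gives another
such operator. Its realization on the unit cube with $z$-periodic boundary
conditions, $z\in\Ti^d$, generates a semigroup $S^{M,z}$.

Bratteli, J{\o}rgensen and Robinson (\cite{BJR}, Theorem~3.5) proved that for
$M=mI$ and $m\to\infty$ the operators $S^{M,z}_t$ converge in trace norm,
uniformly in $z$, to the homogenized semigroup. They obtain no rate, and they
assume Gaussian bounds and H\"older continuity for the heat kernels. This
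assumption can fail for complex coefficients in high dimensions \cite{ACT}.
In their Section~4 they consider general $M$. They expect good convergence
properties when all eigenvalues of $M$ lie outside the unit circle, and leave
the identification of the limit open. (Our references are to the 1997 preprint
of \cite{BJR}.)

We remove the kernel hypothesis and treat all matrices. Let $\widehat S^{M,z}$
be the homogenization of $S^{M,z}$, and let $\rho(M)$ be the length of the
shortest nonzero vector in $M^\top\Zi^d$. After addition of a constant to $H$
we obtain the Schatten norm bounds
\begin{equation}\label{intro}
\|S^{M,z}_t-\widehat S^{M,z}_t\|_p\leq
\frac{a\,t^{-d/(2p)}}{1+\rho(M)\,t^{1/2}}\,,\qquad 1\leq p\leq\infty ,
\end{equation}
with $a$ independent of $M$, $z$, $t$ and $p$. For each $M$ there is an
operator for which the reverse inequality holds at all $t\leq1$. In particular
the optimal trace norm rate in the theorem of \cite{BJR} is
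$m^{-1}t^{-(d+1)/2}$.

This estimate does not decide whether there is a limit, because the
homogenized operator varies with $M$. Our main result, Theorem~\ref{tseq},
states that $S^{M_n,z}_t$ converges in trace norm for every $H$ exactly when
each sequence $M_n^\top k$, $k\in\Zi^d$, converges in the projective
compactification of $\Ri^d$. The limit is given by an explicit cell problem,
and $\rho(M_n)$ need not tend to infinity.

For $M_n=M^n$ the criterion is arithmetic. Call an eigenvalue \emph{dominant}
if none of its algebraic conjugates has larger modulus. Then there is
convergence for every $H$ if and only if the set consisting of $1$ and the
dominant eigenvalues of $M$ has no two elements of equal modulus. Thus
convergence fails for the expanding matrix $\smat1{-1}11$. It holds for
$\smat2111$, with a constant coefficient limit, although this matrix does not
refine the period lattice at all. For every $M$ the sequence is asymptotically
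almost periodic. In the convergent case we also determine the optimal rate.

For scalar dilations much is known in the operator norm. Birman and Suslina
\cite{BS} proved resolvent estimates of order $1/m$, and Suslina \cite{Sus}
and Zhikov and Pastukhova \cite{ZP} proved \eqref{intro} with $p=\infty$ for
self-adjoint pure second-order operators. Senik \cite{Sen} established the
resolvent estimate for non-self-adjoint operators with lower order terms. For
$M=mI$ and fixed $t$ the upper bound \eqref{intro} can also be deduced from
his result and Lemma~\ref{ltrace} below. Pointwise kernel estimates for
systems with H\"older continuous coefficients are given in \cite{GS} and
\cite{Wan}. For general sequences the compactness theorem for $H$-convergence
\cite{MT} supplies convergent subsequences but does not identify their limits.
Diagonal matrices with separated scales belong to reiterated homogenization
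\cite{BLP}, an example with nonlinear distortions is treated in \cite{Per},
and discontinuous dependence of effective coefficients on the frequencies of
the medium was observed in \cite{GGL}. To our knowledge Theorem~\ref{tseq} and
the results of Section~4 are new.

Two ideas are borrowed. The description of effective coefficients through
orthogonal projections comes from the theory of composites (see \cite{Mil},
and \cite{DGJ} for a recent quantitative version). The cutoff to a ball inside
the Brillouin zone, used in Theorem~\ref{test}, comes from the method of
\cite{BS}.

Section~2 contains the homogenization formula and a comparison lemma.
Section~3 gives the estimate \eqref{intro} and the convergence criterion, and
Section~4 treats the powers of a matrix. We end with some remarks on spectra
and on Schr\"odinger operators.

\section{Periodic operators}

In this section we reduce trace norm estimates to resolvent estimates. We then
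introduce a homogenization formula which covers all the limits that occur
later.

Let $\Ii=[0,1)$. For $z=(e^{i\theta_1},\ldots,e^{i\theta_d})$ with
$\theta\in[-\pi,\pi]^d$ put $\Xi_z=\theta+2\pi\Zi^d$. The functions
$\varphi_\xi(x)=e^{i\xi\cdot x}$, $\xi\in\Xi_z$, are an orthonormal basis of
$L_2(\Ii^d)$. Let $W_z$ be the Sobolev space of the $f=\sum f_\xi\varphi_\xi$
with $\sum(1+|\xi|^2)|f_\xi|^2<\infty$, and set $Df=(-i\nabla f,f)$. Inner
products are antilinear in the first variable. The forms considered in
\cite{BJR} can be written as
\[
(\nabla g,C\nabla f)+(g,c\cdot\nabla f)+(\nabla g,c'f)+(g,c_0f)=(Dg,A\,Df),
\qquad A=\begin{pmatrix}C&-ic'\\ ic^\top&c_0\end{pmatrix},
\]
where $A$ is bounded, measurable and $\Zi^d$-periodic, and
$\RRe C=(C+C^*)/2$ is uniformly positive. We denote the m-sectorial operator
of this form on $W_z$ by $H_z[A]$, and put $S^z_t[A]=\exp(-tH_z[A])$.

Adding a constant $\omega$ to $c_0$ multiplies all the semigroups below,
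including the homogenized ones, by $e^{-\omega t}$. So we may assume that for
some $\lambda\in(0,1]$ the matrix $A$ lies in the class $\ce_\lambda$ defined
by
\[
\RRe A(x)\geq\lambda I,\qquad |A(x)|\leq\lambda^{-1}\qquad\mbox{a.e.}
\]
Unless stated otherwise $a$ denotes positive constants depending only on $d$
and $\lambda$. We write $\|\cdot\|$ for $L_2$-norms and operator norms, and
$\|\cdot\|_p$ for Schatten norms, so that $\|\cdot\|_1$ is the trace norm. Set
\[
\Delta(A,A')=\sup_{z\in\Ti^d}\|H_z[A]^{-1}-H_z[A']^{-1}\| .
\]
The first lemma takes the place of the kernel bounds.

\begin{lemma}\label{ltrace}
If $A,A'\in\ce_\lambda$, $z\in\Ti^d$, $t>0$ and $p\in[1,\infty]$, then
\begin{align*}
\|S^z_t[A]-S^z_t[A']\|_p
&\leq a\,t^{-d/(2p)}\|(I+tH_z[A])^{-1}-(I+tH_z[A'])^{-1}\|\\
&\leq a\,t^{-1-d/(2p)}\Delta(A,A') .
\end{align*}
\end{lemma}

\begin{proof}
The operators $X=tH_z[A]$ and $Y=tH_z[A']$ have numerical range in the sector
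$|\arg\zeta|\leq\arccos\lambda^2$. Fix $\phi$ with
$\arccos\lambda^2<\phi<\pi/2$. On the rays $\zeta=-1+re^{\pm i\phi}$,
$r\geq0$, both resolvents are bounded by $a(1+|\zeta|)^{-1}$. With
$Z(\zeta)=(X-\zeta)^{-1}-(Y-\zeta)^{-1}$ the resolvent equation gives
\begin{equation}\label{eres}
Z(\zeta)=\big(I+(\zeta-\zeta_0)(X-\zeta)^{-1}\big)\,Z(\zeta_0)\,
\big(I+(\zeta-\zeta_0)(Y-\zeta)^{-1}\big).
\end{equation}
Take $\zeta_0=-1$ and represent the exponentials by Cauchy integrals over the
two rays. This yields
\[
\|e^{-X/2}-e^{-Y/2}\|\leq a\,\|Z(-1)\|,\qquad
\|(I+X)^{d+1}e^{-X/2}\|\leq a .
\]
If $u=(I+X)^{-1}f$, then $\|u\|^2+\lambda t\|Du\|^2\leq\|f\|^2$. Hence
$(I+X)^{-1}$ is the product of the diagonal operator with eigenvalues
$(1+t+t|\xi|^2)^{-1/2}$ and an operator of norm at most $a$. H\"older's
inequality for Schatten norms gives
\[
\|e^{-X/2}\|_1\leq a\,\|(I+X)^{-1}\|_{d+1}^{d+1}
\leq a\sum_{\xi\in\Xi_z}(1+t+t|\xi|^2)^{-(d+1)/2}\leq a\,t^{-d/2}.
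\]
Since $e^{-X/2}$ is a contraction, $\|e^{-X/2}\|_p\leq a\,t^{-d/(2p)}$. The
same holds for $Y$. The first inequality now follows, as in Lemma~2.5 of
\cite{BJR}, from
\[
e^{-X}-e^{-Y}=e^{-X/2}(e^{-X/2}-e^{-Y/2})+(e^{-X/2}-e^{-Y/2})e^{-Y/2}.
\]
The second is \eqref{eres} with $\zeta=-1$ and $\zeta_0=0$.
\end{proof}

For nonzero $v\in\Ri^{d+1}$ let $P(v)$ be the orthogonal projection of
$\Ci^{d+1}$ onto $\Ci v$. These projections form the real projective space
$\Pp^d$. The distance $|P(v)-P(w)|$ is the sine of the angle between the two
lines, so
\begin{equation}\label{esine}
|P(v)-P(w)|\leq|v-w|/|v| .
\end{equation}
We embed $\Ri^d$ in $\Pp^d$ by $q\mapsto P(q,1)$. The remaining points
$P(q,0)$ are the \emph{points at infinity}. If $P$ is one of them, then
$|P(q,1)-P|\geq|(q,1)|^{-1}$. Applying \eqref{esine} to $2\pi(q,1)$ and
$(\xi+2\pi q,1)$ therefore gives
\begin{equation}\label{eshift}
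|P(\xi+2\pi q,1)-P|\leq(2+|\xi|)\,|P(q,1)-P| .
\end{equation}

A \emph{direction field} consists of a subgroup $\Lambda$ of $\Zi^d$ and a
point at infinity $\Gamma(k)$ for each $k\in\Zi^d\setminus\Lambda$, such that
$\Gamma(k+l)=\Gamma(k)$ for $l\in\Lambda$. Put $\Gamma(k)=0$ for
$k\in\Lambda$. We also write $\Gamma$ for the orthogonal projection on
$L_2(\Ii^d;\Ci^{d+1})$ which multiplies the coefficient of $e^{2\pi ik\cdot x}$
by $\Gamma(k)$. Let $E$ be the projection onto the frequencies in $\Lambda$.
It is the average over the annihilator of $\Lambda$ in $\Ri^d/\Zi^d$, and
hence a conditional expectation.

Let $A\in\ce_\lambda$. By the Lax--Milgram lemma, for each $v\in\Ci^{d+1}$
there is a unique $Fv$ in the range of $\Gamma$ with
\begin{equation}\label{ecell}
\Gamma\big(A(v+Fv)\big)=0 .
\end{equation}
This defines a matrix function $F$ whose last row vanishes. Set
\begin{equation}\label{ehom}
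A_\Gamma=E\big(A(I+F)\big),\qquad G=A(I+F)-A_\Gamma .
\end{equation}
The matrix $A_\Gamma$ is constant if $\Lambda=\{0\}$. The Fourier coefficients
of $F$ and $G$ vanish on $\Lambda$ and satisfy
\begin{equation}\label{eFG}
\Gamma(k)F_k=F_k,\qquad\Gamma(k)G_k=0 .
\end{equation}
We put $w_k=|F_k|+|G_k|$.

\begin{lemma}\label{lhom}
One has $A_\Gamma\in\ce_{\lambda^3}$ and $\sum_kw_k^2\leq a$. If $A$ is of
class $C^r$, $r$ a positive integer, then $F$, $G$ and $A_\Gamma$ have $r$
derivatives in $L_2$.
\end{lemma}

\begin{proof}
Let $U=v+Fv$. For $l\in\Lambda$ the function $e^{2\pi il\cdot x}Fv$ lies in
the range of $\Gamma$, so it is orthogonal to $AU$. Thus $E((Fv)^*AU)=0$, and
\begin{equation}\label{eenergy}
v^*A_\Gamma v=E(U^*AU)\qquad\mbox{a.e.}
\end{equation}
Since $EU=v$, it follows that
$\RRe v^*A_\Gamma v\geq\lambda E|U|^2\geq\lambda|v|^2$. On the other hand
$|A_\Gamma v|\leq\lambda^{-1}(E|U|^2)^{1/2}$. Hence
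$(E|U|^2)^{1/2}\leq\lambda^{-2}|v|$ and $|A_\Gamma v|\leq\lambda^{-3}|v|$.
This proves the first two statements.

The translations $\tau_y$ commute with $\Gamma$. Therefore
$\tau_yFv=-(\Gamma(\tau_yA)\Gamma)^{-1}\Gamma((\tau_yA)v)$, with the inverse
taken on the range of $\Gamma$. If $A\in C^r$, this is a $C^r$-function of $y$
with values in $L_2$. So $F$ has $r$ derivatives in $L_2$, and by \eqref{ehom}
so do $A_\Gamma$ and $G$.
\end{proof}

In one case the cell problem is solved by the classical lamination formula.
Suppose that the frequencies of $A$ lie in a subgroup of $\Zi^d$, and that
$\Gamma(k)=P(\nu)$, with $|\nu|=1$, at all nonzero points of this subgroup.
Put $\alpha=\nu^\top A\nu$ and let $\langle\,\cdot\,\rangle$ be the mean over
$\Ii^d$. Then \eqref{ecell} is solved by
$F=\alpha^{-1}\nu(b-\nu^\top A)$, where the constant row $b$ is chosen so that
$\langle F\rangle=0$. Consequently
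\begin{equation}\label{elam}
A_\Gamma=\langle A-\alpha^{-1}A\nu\nu^\top A\rangle+
\langle\alpha^{-1}A\nu\rangle\,\langle\alpha^{-1}\rangle^{-1}
\langle\alpha^{-1}\nu^\top A\rangle .
\end{equation}

From now on $M$ denotes a nonsingular integer matrix and $A^M(x)=A(Mx)$. The
map $x\mapsto Mx$ preserves Lebesgue measure on $\Ri^d/\Zi^d$ and moves the
frequency $k$ to $M^\top k$. All our upper bounds come from the next lemma.
For $\sigma\geq1$ set $D_\sigma f=(-i\nabla f,\sigma f)$.

\begin{lemma}\label{lcomp}
Let $A\in\ce_\lambda$, let $\Gamma$ be a direction field and let
$f\in L_2(\Ii^d)$. Define $u',u\in W_z$ by
\[
(D_\sigma g,A^MD_\sigma u')=(g,f)=(D_\sigma g,(A_\Gamma)^MD_\sigma u),
\qquad g\in W_z .
\]
If $\Omega\subset\Xi_z$ is finite and
$u_\Omega=\sum_{\xi\in\Omega}u_\xi\varphi_\xi$, then
\begin{equation}\label{ecomp}
\sigma\|u'-u\|\leq a\,\|D_\sigma(u-u_\Omega)\|+
a\,\Big\|\sum_{k\notin\Lambda}\sum_{\xi\in\Omega}
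\epsilon(k,\xi)\,w_k\,|(\xi,\sigma)|\,|u_\xi|\,
\varphi_{\xi+2\pi M^\top k}\Big\| ,
\end{equation}
where $\epsilon(k,\xi)=|P(\xi+2\pi M^\top k,\sigma)-\Gamma(k)|$.
\end{lemma}

\begin{proof}
The orthogonal projection $\Pi$ of $L_2(\Ii^d;\Ci^{d+1})$ onto $D_\sigma W_z$
multiplies the coefficient of $\varphi_\xi$ by $P(\xi,\sigma)$. The equations
for $u'$ and $u$ give $\Pi A^MD_\sigma u'=\Pi(A_\Gamma)^MD_\sigma u$. Put
$U=(I+F^M)D_\sigma u_\Omega$ and $X=D_\sigma u'-\Pi U$. By \eqref{ehom},
\[
\Pi A^MX=\Pi(A_\Gamma)^MD_\sigma(u-u_\Omega)-\Pi G^MD_\sigma u_\Omega
+\Pi A^M(I-\Pi)U ,
\]
and $(I-\Pi)U=(I-\Pi)F^MD_\sigma u_\Omega$. Since $X=\Pi X$, ellipticity gives
$\lambda\|X\|\leq\|\Pi A^MX\|$. The last row of $F$ is zero, so the last
component of $X-(I-\Pi)U=D_\sigma u'-U$ is $\sigma(u'-u_\Omega)$. Therefore
\[
\sigma\|u'-u\|\leq a\big(\|D_\sigma(u-u_\Omega)\|
+\|(I-\Pi)F^MD_\sigma u_\Omega\|+\|\Pi G^MD_\sigma u_\Omega\|\big).
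\]
Expand the last two terms in Fourier series. With
$P=P(\xi+2\pi M^\top k,\sigma)$ it follows from \eqref{eFG} that
$(I-P)F_k=(\Gamma(k)-P)F_k$ and $PG_k=(P-\Gamma(k))G_k$. Hence the Fourier
coefficients of both terms are dominated by those of the double sum in
\eqref{ecomp}.
\end{proof}

\section{Convergence in trace norm}

In this section we first compare $A^M$ with its own homogenization, and then
consider sequences of matrices.

Let $\widehat A_M$ be the constant matrix \eqref{ehom} for the direction field
with $\Lambda=\{0\}$ and $\Gamma(k)=P(M^\top k,0)$. Here the columns of $F^M$
are periodic gradients and \eqref{ecell} is the usual cell problem for $A^M$.
So $\widehat A_M$ is the standard homogenization of $A^M$, as in \cite{BLP}
and \cite{Sen}, and $\widehat A_{mI}$ does not depend on $m$. (If $c'\neq0$,
the lower order entries contain terms which are absent from the formulas
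displayed in Section~3 of \cite{BJR}. For example, if $d=1$, $C=1$ and $c=c'$
is real with mean zero, then \eqref{elam} gives
$\widehat c_0=\langle c_0\rangle-\langle c^2\rangle$.) Set
\[
\rho(M)=\min\{|M^\top k|:k\in\Zi^d,\ k\neq0\} .
\]

\begin{thm}\label{test}
For all $A\in\ce_\lambda$, all $M$, $z\in\Ti^d$, $t>0$ and $p\in[1,\infty]$,
\[
\|S^z_t[A^M]-S^z_t[\widehat A_M]\|_p\leq
a\,t^{-d/(2p)}\big(1+\rho(M)t^{1/2}\big)^{-1}.
\]
\end{thm}

\begin{proof}
Put $\rho=\rho(M)$, $s=1/t$ and $\sigma=(1+s)^{1/2}$. Let $Q$ be the
projection onto the last coordinate of $\Ci^{d+1}$, let $J=I+(\sigma-1)Q$, and
define $\widetilde A=J^{-1}(A+sQ)J^{-1}$. Then
$\widetilde A\in\ce_{\lambda/2}$, and $s+H_z[A^M]$ has the form
$(D_\sigma g,\widetilde A^MD_\sigma f)$. Since $Q\Gamma=\Gamma Q=0$, the cell
problem for $\widetilde A$ is solved by $FJ^{-1}$, and
$\widetilde A_\Gamma=J^{-1}(\widehat A_M+sQ)J^{-1}$. So Lemma~\ref{lcomp},
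applied to $\widetilde A$, compares
\[
u'=(s+H_z[A^M])^{-1}f\qquad\mbox{and}\qquad u=(s+H_z[\widehat A_M])^{-1}f .
\]

As $\widetilde A_\Gamma$ is constant,
$|u_\xi|\leq a|(\xi,\sigma)|^{-2}|f_\xi|$. Choose
$\Omega=\{\xi\in\Xi_z:|\xi|<\pi\rho\}$. Then
$\|D_\sigma(u-u_\Omega)\|\leq a\rho^{-1}\|f\|$, and \eqref{esine} gives
$\epsilon(k,\xi)\leq|(\xi,\sigma)|/(2\pi\rho)$. The frequencies
$\xi+2\pi M^\top k$ with $\xi\in\Omega$ and $k\in\Zi^d$ are all distinct.
Hence the square of the last norm in \eqref{ecomp} is at most
$a\rho^{-2}\sum_kw_k^2\sum_\xi|f_\xi|^2\leq a\rho^{-2}\|f\|^2$. It follows that
\[
\|(I+tH_z[A^M])^{-1}-(I+tH_z[\widehat A_M])^{-1}\|
\leq a\,s\,\sigma^{-1}\rho^{-1}\leq a\,\rho^{-1}t^{-1/2}.
\]
The left side is also at most $2$. Now apply Lemma~\ref{ltrace}.
\end{proof}

For lower bounds we use two families of real symmetric matrices in
$\ce_{1/3}$. If $k\in\Zi^d\setminus\{0\}$ and $P$ is a point at infinity, set
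\[
B^{(k)}(x)=\diag\big((2+\sin2\pi k\cdot x)I_d\,,1\big),\qquad
B^{(P)}=\diag(2I_d\,,1)-(2-\sqrt3)P .
\]
Then $(B^{(k)})^M=B^{(M^\top k)}$. The harmonic mean of $2+\sin$ is $\sqrt3$,
so \eqref{elam} gives
\begin{equation}\label{etest}
(B^{(k)})_\Gamma=B^{(P)}\qquad\mbox{if $\Gamma(jk)=P$ for all integers
$j\neq0$.}
\end{equation}

\begin{prop}\label{plower}
Let $q\in\Zi^d\setminus\{0\}$ and let $A'\in\ce_\lambda$ be constant. For all
$z\in\Ti^d$, $t\in(0,1]$ and $p\in[1,\infty]$,
\[
\|S^z_t[B^{(q)}]-S^z_t[A']\|_p\geq
a^{-1}t^{-d/(2p)}\big(1+|q|t^{1/2}\big)^{-1},
\]
where $a$ depends only on $d$.
\end{prop}

\begin{proof}
Put $\kappa=2\pi q$ and fix $\xi\in\Xi_z$. The closed span of the functions
$\varphi_{\xi+j\kappa}$, $j\in\Zi$, reduces $H_z[B^{(q)}]$. On it the form has
a hermitian tridiagonal matrix. The diagonal entries are
$1+2|\xi+j\kappa|^2$, and the adjacent entries have modulus
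$|(\xi+j\kappa)\cdot(\xi+(j+1)\kappa)|/2$. Multiply the basis vectors by
phases so that the adjacent entries become nonpositive. For each finite
section of the matrix, all terms of the Dyson expansion about the diagonal
part then have nonnegative entries. The semigroups of the finite sections
converge strongly, because finite sums are a form core. Keeping only the first
order term we find
\[
|(\varphi_{\xi+\kappa},S^z_t[B^{(q)}]\varphi_\xi)|\geq
\tfrac12|\xi\cdot(\xi+\kappa)|\,e^{-t}
\int_0^te^{-2(t-r)|\xi|^2-2r|\xi+\kappa|^2}\,dr .
\]
Choose $K$, depending only on $d$, so large that for every $t\leq1$ at least
$t^{-d/2}$ points of $\Xi_z$ satisfy
\[
\xi\cdot\kappa\geq|\xi||\kappa|/2,\qquad1\leq t|\xi|^2\leq K^2 .
\]
For such $\xi$ put $b=|\xi|+|\kappa|$. Then
$\xi\cdot(\xi+\kappa)\geq|\xi|b/2$, and the integral is at least
$e^{-2K^2}/(4b^2)$. So the matrix element is at least
$a^{-1}|\xi|/b\geq a^{-1}(1+|\kappa|t^{1/2})^{-1}$. The corresponding element
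of $S^z_t[A']$ is zero. Finally, $\|Y\|_p$ dominates the $l_p$-norm of the
family $(\varphi_{\xi+\kappa},Y\varphi_\xi)$, $\xi\in\Xi_z$, for every
operator $Y$.
\end{proof}

Taking $A=B^{(k)}$ with $|M^\top k|=\rho(M)$, we see that Theorem~\ref{test}
is optimal for every $M$, $z$, $p$ and $t\leq1$. No other constant coefficient
operator gives a better order of approximation.

Now let $M_n$ be a sequence of nonsingular integer matrices, and suppose that
$M_n^\top k$ converges in $\Pp^d$ for each $k\in\Zi^d$. The limit lies in
$\Ri^d$ exactly when the sequence is eventually constant. The $k$ for which
this happens form a subgroup $\Lambda$. For the other $k$ put
\begin{equation}\label{elimit}
\Gamma(k)=\lim_{n\to\infty}P(M_n^\top k,1).
\end{equation}
By \eqref{esine} this is a direction field. Since $\Lambda$ is finitely
generated, the restriction of $M_n^\top$ to $\Lambda$ is eventually
independent of $n$. Hence so is
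\begin{equation}\label{einfty}
A_\infty=(A_\Gamma)^{M_n}.
\end{equation}

\begin{thm}\label{tseq}
For a sequence $M_n$ of nonsingular integer matrices the following conditions
are equivalent.
\begin{enumerate}
\item For every $k\in\Zi^d$ the sequence $M_n^\top k$ converges in $\Pp^d$.
\item For every $\lambda$ and every $A\in\ce_\lambda$ there is an
$A_\infty\in\ce_{\lambda^3}$ such that
\[
\lim_{n\to\infty}\,\sup_{z\in\Ti^d}\,\sup_{t>0}\;
t^{1+d/2}\,\|S^z_t[A^{M_n}]-S^z_t[A_\infty]\|_1=0 .
\]
\item For every $k\in\Zi^d\setminus\{0\}$ there are $z\in\Ti^d$ and $t>0$ such
that $S^z_t[(B^{(k)})^{M_n}]$ converges weakly.
\end{enumerate}
If they hold, one can take the matrix $A_\infty$ given by \eqref{ehom},
\eqref{elimit} and \eqref{einfty}, and then $\Delta(A^{M_n},A_\infty)\to0$.
\end{thm}

\begin{proof}
I$\Rightarrow$II. Define $A_\infty$ by \eqref{einfty}. By Lemma~\ref{ltrace}
it suffices to show that $\Delta(A^{M_n},A_\infty)\to0$. Let $\|f\|\leq1$ and
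$u=H_z[A_\infty]^{-1}f$.

Conjugation by $e^{i\theta\cdot x}$ turns the form of $H_z[A_\infty]$ into a
form on the periodic Sobolev space, with $-i\nabla$ replaced by
$-i\nabla+\theta$. These forms are uniformly coercive and norm continuous in
$\theta\in[-\pi,\pi]^d$. Their solution operators are therefore a norm
continuous family of compact maps from $L_2$ into the periodic Sobolev space.
So the functions $e^{-i\theta\cdot x}u$ lie in a compact subset of that space.
Given $\varepsilon>0$, there is then a $K$ such that
$\Omega=\{\theta+2\pi l:l\in\Zi^d,\ |l|\leq K\}$ satisfies
$\|D(u-u_\Omega)\|\leq\varepsilon$ for all $z$ and $f$.

Apply Lemma~\ref{lcomp} with $\sigma=1$ and $M=M_n$, for large $n$. By
\eqref{eshift},
\begin{equation}\label{edelta}
\epsilon(k,\xi)\leq(2+|\xi|)\,\delta_n(k),\qquad\mbox{where}\quad
\delta_n(k)=|P(M_n^\top k,1)-\Gamma(k)| .
\end{equation}
In \eqref{ecomp} use the triangle inequality in $\xi$ and orthogonality in
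$k$. Since $\|Du\|\leq a$, this gives
\[
\Delta(A^{M_n},A_\infty)\leq a\,\varepsilon+
a_K\Big(\sum_{k\notin\Lambda}\delta_n(k)^2w_k^2\Big)^{1/2}
\]
with $a_K$ independent of $n$. The sum tends to zero by dominated convergence,
and $\varepsilon$ is arbitrary.

II$\Rightarrow$III is immediate.

III$\Rightarrow$I. Suppose that $M_n^\top k$ has two cluster points in the
compact space $\Pp^d$. By a diagonal argument each of them is the limit along
a subsequence which satisfies Condition~I. Along this subsequence
$S^z_t[(B^{(k)})^{M_n}]$ converges to $S^z_t[B^{(q)}]$ if the cluster point is
$q\in\Zi^d$. By the first implication and \eqref{etest}, it converges to
$S^z_t[B^{(P)}]$ if the cluster point is $P$ at infinity.

Different cluster points give different real symmetric principal matrices $C$.
For each $z$ the operator determines $C$, because its form evaluated at
$(\varphi_{\xi+2\pi l},\varphi_\xi)$ is a polynomial in $\xi\in\Xi_z$ with
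quadratic part $\xi\cdot C_l\,\xi$, where $C_l$ is the Fourier coefficient.
The two limit operators are thus distinct and self-adjoint. So their
semigroups differ at every $t>0$, and Condition~III fails.
\end{proof}

\section{Iterated dilations}

In this section we specialize to the sequence $M_n=M^n$ and write
$A_n=A^{M^n}$.

Let $R=M^\top\oplus1$, acting on $\Ci^{d+1}$, so that
$R^n(k,1)=((M^n)^\top k,1)$. Let $\Sigma$ be the set of dominant eigenvalues
of $R$, that is, those with no conjugate over $\Qi$ of larger modulus. Then
$1\in\Sigma$. Every $\mu\in\Sigma$ has $|\mu|\geq1$, since the product of its
conjugates is a nonzero integer.

Let $E_\mu$ be the spectral projections of $R$, and let $N$ be the logarithm
of its unipotent part. The matrix $N$ is rational and nilpotent. For
$k\in\Zi^d$,
\begin{equation}\label{eexp}
R^n(k,1)=\sum_{\mu,j}n^j\mu^n\,v_{\mu,j}(k),\qquad
v_{\mu,j}(k)=\frac1{j!}N^jE_\mu(k,1).
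\end{equation}
Let $\cs(k)$ be the set of pairs $(\mu,j)$ with $v_{\mu,j}(k)\neq0$. These
vectors form Jordan chains, so they are linearly independent. The vector
$v_{1,0}(k)$ has last coordinate $1$, and all the others have last coordinate
$0$. The coordinates of $v_{\mu,j}(k)$ lie in $\Qi(\mu)$, and a Galois
automorphism taking $\mu$ to $\mu'$ takes $v_{\mu,j}(k)$ to $v_{\mu',j}(k)$.
Hence $\cs(k)$ is invariant under conjugation of $\mu$.

Call a pair in $\cs(k)$ \emph{leading} if $(|\mu|,j)$ is lexicographically
maximal. By the invariance just noted, a leading pair has $\mu\in\Sigma$. Put
$g=(\mu/|\mu|)_{\mu\in\Sigma}\in\Ti^\Sigma$ and let $\cg$ be the closed group
generated by $g$. Every $\gamma\in\cg$ is a limit of powers $g^{n_i}$ with
$n_i\to\infty$. For every such sequence \eqref{eexp} gives
\begin{equation}\label{egamma}
P\big(R^{n_i}(k,1)\big)\to P\big(v(\gamma,k)\big),\qquad
v(\gamma,k)=\sum_{(\mu,j)\ \rm leading}\gamma_\mu\,v_{\mu,j}(k).
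\end{equation}
Here $v(\gamma,k)$ is nonzero by linear independence, and real because it is a
limit of real vectors.

\begin{thm}\label{tpow}
Let $M$ be a nonsingular integer matrix.
\begin{enumerate}
\item For every $A\in\ce_\lambda$ there are $A_\gamma\in\ce_{\lambda^3}$,
$\gamma\in\cg$, such that for each $t>0$ the map
$\gamma\mapsto S^z_t[A_\gamma]$ is trace norm continuous, uniformly in $z$, and
\[
\lim_{n\to\infty}\sup_{z\in\Ti^d}\|S^z_t[A_n]-S^z_t[A_{g^n}]\|_1=0 .
\]
\item The sequence $M^n$ satisfies the conditions of Theorem~{\rm\ref{tseq}}
if and only if
\begin{equation}\label{ecrit}
\mbox{distinct elements of $\Sigma$ have distinct moduli.}
\end{equation}
In that case each $k$ has a single leading pair $(\mu,j)$, and
$A_\infty=A_\Gamma$, where
\[
\Lambda=\{k\in\Zi^d:M^\top k=k\},\qquad
\Gamma(k)=P\big(v_{\mu,j}(k)\big)\quad\mbox{for $k\notin\Lambda$.}
\]
The limit is constant for all $A$ if and only if $1$ is not an eigenvalue of
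$M$.
\end{enumerate}
\end{thm}

\begin{proof}
I. Let $n_i\to\infty$ and $g^{n_i}\to\gamma$. By \eqref{egamma} and
Theorem~\ref{tseq} there is an $A_\gamma$, depending only on $A$ and $\gamma$,
with $\Delta(A_{n_i},A_\gamma)\to0$. If $\gamma_i\to\gamma$ in $\cg$, choose
$n_i\geq i$ with $|g^{n_i}-\gamma_i|<1/i$ and
$\Delta(A_{n_i},A_{\gamma_i})<1/i$. Then $g^{n_i}\to\gamma$, and so
$\Delta(A_{\gamma_i},A_\gamma)\to0$. Thus $\gamma\mapsto A_\gamma$ is
continuous for $\Delta$. Every subsequence of the positive integers has a
further subsequence along which $g^n$ converges, and along it
$\Delta(A_n,A_{g^n})\to0$. Hence this holds for the full sequence. Now use
Lemma~\ref{ltrace}.

II. Assume \eqref{ecrit}. Then each $k$ has only one leading pair $(\mu,j)$,
and $\mu$ is real because $\overline\mu\in\Sigma$. By \eqref{eexp} the points
$P(R^n(k,1))$ converge to $P(v_{\mu,j}(k))$. As $M$ is invertible, the
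sequence $(M^n)^\top k$ is eventually constant only if $M^\top k=k$. This
identifies $\Lambda$ and shows that $(A_\Gamma)^M=A_\Gamma$. If $1$ is not an
eigenvalue of $M$, then $\Lambda=\{0\}$ and $A_\Gamma$ is constant. Otherwise
there is a nonzero $k\in\Lambda$, and $B^{(k)}$ is its own limit.

Conversely, let $\mu\neq\mu'$ be elements of $\Sigma$ with $|\mu|=|\mu'|$.
Consider the distinct minimal polynomials of $\mu$ and $\mu'$, omitting $x-1$
if it occurs. Evaluate each at $M^\top$ and choose a nonzero integer vector in
the kernel. Let $k$ be the sum of these one or two vectors. Then $\cs(k)$
consists of $(1,0)$ and the pairs $(\mu'',0)$ with $\mu''$ conjugate to $\mu$
or $\mu'$. Both $(\mu,0)$ and $(\mu',0)$ are leading, so no $v(\gamma,k)$ is
an eigenvector of $R$. If the lines through $R^n(k,1)$ converged, their limit
would be invariant under $R$, contradicting \eqref{egamma}.
\end{proof}

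Suppose, for example, that $d\geq2$, that the characteristic polynomial of $M$
is irreducible, and that its roots satisfy
$|\mu_1|>|\mu_2|\geq\dots\geq|\mu_d|$. Then $\Sigma=\{1,\mu_1\}$ and
\eqref{ecrit} holds. Moreover $\Gamma(k)=P(v,0)$ for all $k\neq0$, where $v$
is a unit eigenvector of $M^\top$ for $\mu_1$. So the limit is the laminate
\eqref{elam} with $\nu=(v,0)$ for \emph{every} $A$, and it depends only on the
distribution of the values of $A$. This covers $\smat2111$. In contrast, the
expanding matrices $\smat1{-1}11$ and $\diag(2,-2)$ violate \eqref{ecrit}. So
does $\smat2{-1}12$, which rotates lines through an irrational multiple of
$\pi$. For this matrix and $A=B^{(k)}$ every $B^{(P)}$ occurs as a cluster
point.

Next we determine the rate of convergence. Assume \eqref{ecrit} and $M\neq I$.
If $k\notin\Lambda$, its leading pair $(\mu_0,j_0)$ differs from $(1,0)$. Set
\[
\beta_n(k)=\max\big\{n^{j-j_0}|\mu/\mu_0|^n:
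(\mu,j)\in\cs(k),\ (\mu,j)\neq(\mu_0,j_0)\big\},\qquad
\beta_n=\max_{k\notin\Lambda}\beta_n(k).
\]
Only finitely many sequences $n^{j-j_0}|\mu/\mu_0|^n$ occur here, and each
tends to zero. One of them is eventually the largest. So there is a $k_*$ with
$\beta_n=\beta_n(k_*)$ for all large $n$.

\begin{thm}\label{trate}
Assume \eqref{ecrit} and $M\neq I$.
\begin{enumerate}
\item If $A\in\ce_\lambda$ is of class $C^r$ for an integer $r>3d/2$, there is
an $a$, depending on $A$ and $M$, such that for all $n\geq1$, $z$ and $t>0$
\[
\|S^z_t[A_n]-S^z_t[A_\Gamma]\|_1\leq a\,\beta_n\,t^{-1-d/2}.
\]
\item If $A=B^{(k_*)}$ and $t\in(0,1]$, then
\[
\liminf_{n\to\infty}\;\beta_n^{-1}\inf_{z\in\Ti^d}
\|S^z_t[A_n]-S^z_t[A_\Gamma]\|_1>0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
In this proof the constants may depend on $A$ and $M$, and in Part~II on $t$.

I. Let $k\notin\Lambda$ and $v=v_{\mu_0,j_0}(k)$. A fixed integer multiple of
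each coordinate of $v$ is an algebraic integer of degree at most $d$, all of
whose conjugates are bounded by $a|k|$. A nonzero algebraic integer has norm
at least $1$ in modulus. This gives Liouville's inequality
$|v|\geq a^{-1}|k|^{1-d}$. By \eqref{esine} and \eqref{eexp}, the quantity
$\delta_n(k)$ of \eqref{edelta} satisfies
\[
\delta_n(k)\leq a\,|k|\,\beta_n(k)/|v|\leq a\,|k|^d\beta_n .
\]
By Lemma~\ref{lhom} and the Cauchy--Schwarz inequality,
$\sum_k|k|^dw_k<\infty$. Since $r>1+d/2$, the same lemma shows that $A_\Gamma$
is of class $C^1$. Translations preserve $W_z$, so the usual difference
quotient argument applies to $u=H_z[A_\Gamma]^{-1}f$ and gives
$\sum_\xi(1+|\xi|^2)^2|u_\xi|^2\leq a\|f\|^2$, uniformly in $z$.

Apply Lemma~\ref{lcomp} with $\sigma=1$ and the matrix $M^n$, together with
\eqref{edelta}. This time use the triangle inequality in $k$ and orthogonality
in $\xi$, and let $\Omega$ increase to $\Xi_z$. The result is
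\[
\Delta(A_n,A_\Gamma)\leq a\sum_{k\notin\Lambda}\delta_n(k)\,w_k\leq a\,\beta_n,
\]
and Lemma~\ref{ltrace} completes the proof of Part~I.

II. Put $q=(M^n)^\top k_*$, $P=\Gamma(k_*)$ and $P'=P(q,0)$. By \eqref{etest}
the error in question is $e=\|S^z_t[B^{(q)}]-S^z_t[B^{(P)}]\|_1$.
Proposition~\ref{plower} gives $|q|^{-1}\leq a\,e$.

Choose an integer matrix $M'$ with first row $q^\top$ whose rows are mutually
orthogonal and of length at least $|q|$. Then $\rho(M')=|q|$. Apply
Theorem~\ref{test} to $M'$ and $B^{((1,0,\ldots,0))}$ to obtain
\[
\|S^z_t[B^{(q)}]-S^z_t[B^{(P')}]\|_1\leq a\,|q|^{-1}\leq a\,e .
\]
Hence $\|S^z_t[B^{(P')}]-S^z_t[B^{(P)}]\|\leq a\,e$. These two operators are
diagonal in the basis $\varphi_\xi$. Comparing the logarithms of their
eigenvalues gives $|(\xi,0)\cdot(P'-P)(\xi,0)|\leq a\,e$ for
$\xi\in\theta+2\pi\{-1,0,1\}^d$. Taking second differences in $\xi$ we find
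$|P'-P|\leq a\,e$. Therefore
\[
\delta_n(k_*)\leq|q|^{-1}+|P'-P|\leq a\,e .
\]
Finally, the vectors in \eqref{eexp} are linearly independent. So the distance
from $R^n(k_*,1)$ to the line through $v_{\mu_0,j_0}(k_*)$ is at least
$a^{-1}n^{j_0}|\mu_0|^n\beta_n(k_*)$, while
$|R^n(k_*,1)|\leq a\,n^{j_0}|\mu_0|^n$. Thus
$\delta_n(k_*)\geq a^{-1}\beta_n(k_*)$.
\end{proof}

In the irreducible example above,
$\beta_n=(\max\{1,|\mu_2|\}/|\mu_1|)^n$. For $\diag(2,3)$ the optimal rate is
$(2/3)^n$. For $\smat2102$ it is only $1/n$, although $\rho(M^n)$ grows
exponentially.

If $M=mI$ with $|m|\geq2$, then Theorem~\ref{test} gives the rate
$\beta_n=|m|^{-n}$ for all measurable coefficients. For every non-scalar
matrix the situation is entirely different.

\begin{prop}\label{pslow}
Assume that $M$ satisfies \eqref{ecrit} and is not a multiple of $I$. Let
$z\in\Ti^d$, $t>0$, and let $\eta_n>0$ tend to zero. Then there is a
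continuous periodic function $c$, with $1\leq c\leq3$, such that
$A=\diag(cI_d,1)$ satisfies
\[
\sup_n\,\eta_n^{-1}\|S^z_t[A_n]-S^z_t[A_\Gamma]\|=\infty .
\]
\end{prop}

\begin{proof}
Choose $q\in\Zi^d\setminus\{0\}$ which is not an eigenvector of $M^\top$. The
line $P=\Gamma(q)$ is invariant under $R$, so $P\neq P'=P(q,0)$. Hence there
is a $\xi\in\Xi_z$ at which the eigenvalues of $S^z_t[B^{(P)}]$ and
$S^z_t[B^{(P')}]$ differ. For continuous periodic $c$ with $\RRe c>0$ put
$A=\diag(cI_d,1)$ and
\[
\Phi_n(c)=\big(\varphi_\xi,(S^z_t[A_n]-S^z_t[A_\Gamma])\varphi_\xi\big).
\]
Then $|\Phi_n|\leq2$. The operator $S^z_t[A_n]$ depends holomorphically on $c$
(\cite{Kat}, Sections~VII.4 and IX.2). By Vitali's theorem so does its limit
$S^z_t[A_\Gamma]$. Thus $\Phi_n$ is holomorphic along complex lines, and by
Cauchy's estimates it is continuous for the supremum norm.

Let $m_n=n|\det M|^n$ and $k_n=m_n(M^\top)^{-n}q\in\Zi^d$, and put
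$c_n=2+\sin2\pi k_n\cdot x$. The orbit of $k_n$ is a shifted multiple of the
orbit of $q$, so $\Gamma(k_n)=P$. For $c=c_n$ we therefore have
$A_n=B^{(m_nq)}$ and $A_\Gamma=B^{(P)}$. By Theorem~\ref{test} for the
matrices $m_nI$, the operators $S^z_t[B^{(m_nq)}]$ converge to
$S^z_t[B^{(P')}]$. So $\Phi_n(c_n)$ has a nonzero limit.

Suppose that the proposition is false. Then $\Phi_n(c)/\eta_n$ is bounded for
each $c$ in the complete metric space of continuous periodic functions with
values in $[1,3]$. By Baire's theorem it is bounded uniformly on a ball in
this space, with centre $c_*$ say. The functions
$\psi_n(\zeta)=\Phi_n(c_*+\zeta(c_n-c_*))$ are holomorphic and bounded by $2$
on the open set of points within distance $1/2$ of $[0,1]$. They tend to zero
on some interval $[0,\varepsilon]$. By Vitali's theorem
$\Phi_n(c_n)=\psi_n(1)\to0$, which is a contradiction.
\end{proof}

\section{Concluding remarks}

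The semigroup on $L_2(\Ri^d)$ is the direct integral of the $S^z_t$
(\cite{BJR}, Theorem~2.3). Since our upper bounds are uniform in $z$, they
imply the corresponding operator norm statements on $L_2(\Ri^d)$.

If $A$ is hermitian, then so is $A_\Gamma$, by \eqref{eenergy}. The trace norm
of a difference of positive operators dominates the $l_1$-distance between
their ordered eigenvalues. So if $\lambda_j(M,z)$ and
$\widehat\lambda_j(M,z)$ are the ordered eigenvalues of $H_z[A^M]$ and
$H_z[\widehat A_M]$, Theorem~\ref{test} gives
\[
\sum_j\big|e^{-t\lambda_j(M,z)}-e^{-t\widehat\lambda_j(M,z)}\big|
\leq a\,\rho(M)^{-1}t^{-(d+1)/2}.
\]
In the same way the band functions converge uniformly under the conditions of
Theorem~\ref{tseq}. For an arbitrary $M$ they are asymptotically almost
periodic along the powers $M^n$, by Theorem~\ref{tpow}.

The obstruction to convergence in Theorem~\ref{tpow} is much weaker for
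Schr\"odinger operators. If $A=\diag(I_d,V)$, then $F=0$ and
$A_\Gamma=\diag(I_d,EV)$ for every direction field. If no eigenvalue of $M$ is
a root of unity, then $\Lambda=\{0\}$ along every subsequence of the powers
which satisfies Condition~I of Theorem~\ref{tseq}. Hence the semigroups of
$-\nabla^2+V(M^nx)$ converge in trace norm to that of
$-\nabla^2+\langle V\rangle$, whether or not \eqref{ecrit} holds.

We have not determined the least smoothness under which the rate $\beta_n$ is
valid for a given non-scalar $M$. Theorem~\ref{trate} and
Proposition~\ref{pslow} show that $C^r$ with $r>3d/2$ suffices and that
continuity does not.

\end{document}
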